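\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathcal Q}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\osp}{{\mathfrak{osp}}}
\newcommand{\Sl}{{\mathfrak{sl}}}
\newcommand{\U}{{\rm U}}
\newcommand{\Uq}{{\rm U}_q}
\newcommand{\tU}{\widetilde{\rm U}}
\newcommand{\ef}{\xi^{\pm}}
\newcommand{\hh}{\hat{\kappa}}
\newcommand{\ka}{\mathfrak{k}}
\DeclareMathOperator{\sym}{sym}
\allowdisplaybreaks

\begin{document}

\title[Vertex operator representations]{Vertex operator representations of quantum affine superalgebras via local finiteness}
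\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Xu and Zhang constructed irreducible level $1$ vertex operator representations of the quantum affine superalgebras of types $\osp(1|2n)^{(1)}$, $\Sl(1|2n)^{(2)}$ and $\osp(2|2n)^{(2)}$. We give a short, self-contained proof of their theorem for the three series together. The only products of vertex operators that we compute are those of one raising and one lowering current. All the Serre relations, including the quadratic and the twisted ones, then follow from local finiteness.
\end{abstract}
\subjclass[2020]{17B37, 17B69}
\keywords{quantum affine superalgebras; Drinfeld realisation; vertex operators; Serre relations}

\maketitle

\section{Introduction}

Vertex operator representations of quantum affine algebras go back to Frenkel and Jing \cite{FJ} in the simply laced types, to Bernard \cite{B} in type $B$, and to Jing \cite{Jn} in the twisted types (see also \cite{JnM, CJKT}). For the quantum affine superalgebras $\Uq(\g)$ of the series \eqref{eq:g} below, Xu and Zhang found Drinfeld realisations \cite{XZ1} and used them to construct irreducible representations on quantum Fock spaces \cite[Theorem 3.1]{XZ2} (see also \cite{XZ3}). That theorem is the subject of this paper. We do not discuss the classification of finite dimensional modules, an independent result of \cite{XZ2}.

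The laborious part of such a construction is the verification of the Serre relations. The usual method is to normal order products of up to four currents, and to prove an identity of rational functions for each relation. In \cite{XZ2} one quadratic relation is checked in this way, and the other Serre relations are left to the reader. One may instead transport the modules of \cite{B, Jn} along the quantum correspondences of \cite{XZ, XZ1}, but this relies on the same calculations for the ordinary algebras.

We remove these calculations. Theorem \ref{th:serre} says that on a locally finite module, of any level, every Serre relation follows from the other defining relations. The reason is that an operator of positive weight which supercommutes with a lowering operator must vanish. Fock spaces are locally finite because their homogeneous components are finite dimensional. So a single commutator of vertex operators remains to be computed, and this gives the theorem of Xu and Zhang, stated here as Theorem \ref{th:main}. We also prove irreducibility directly. The other level $1$ modules are obtained in Section \ref{sec:other}. Some formulae of \cite{XZ2} are misprinted, and the necessary corrections are listed in Remarks \ref{rem:relations} and \ref{rem:operators}.

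The method has well known antecedents. For Chevalley generators, integrability implies the Serre relations \cite[Proposition B.1]{KMPY}. The reduction of Serre relations for currents to their zero modes is due to Levendorskii \cite{Le} for Yangians (see \cite{GT}), and to Grojnowski for quantum loop algebras. Nakajima combines the two steps in \cite[Section 10]{Na}. Closest to our Section \ref{sec:Dr} is the work of Damiani \cite[Sections 9--11]{Da}. She carries out the reduction for twisted quantum affine algebras, and shows that in rank greater than one the extra relations follow from the ordinary Serre relations. Lemmas \ref{lem:rank-one} and \ref{lem:modes} are versions of these known ideas. What we add is a direct treatment of the quadratic and twisted relations by the same rank one lemma, valid for odd generators and in every rank, and its application to vertex operators. The operators are those of \cite{XZ2}, and the commutator is computed by the standard method of \cite{FJ, B, Jn}. The proofs of Theorems \ref{th:serre} and \ref{th:main} do not invoke any result of these papers.

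\section{Drinfeld realisation and Serre relations}\label{sec:Dr}

Let $\g$ be one of
\begin{equation}\label{eq:g}
\text{(I)}\ \ \osp(1|2n)^{(1)},\qquad \text{(II)}\ \ \Sl(1|2n)^{(2)},\qquad \text{(III)}\ \ \osp(2|2n)^{(2)},
\end{equation}
with $n\ge1$. Put $d=1$ in cases I and II, and $d=2$ in case III. Indices $i,j$ run from $1$ to $n$. Let $\Q=\bigoplus_i\Z\epsilon_i$ with $(\epsilon_i,\epsilon_j)=d\delta_{ij}$. The simple roots are $\alpha_i=\epsilon_i-\epsilon_{i+1}$ for $i<n$, and $\alpha_n=\epsilon_n$. We work over $\F=\C(q^{1/4})$ with $q$ an indeterminate; the fourth root serves only to define the action of $\gamma_n^{1/2}$ in Section \ref{sec:vertex}. Set
\[
\ell_i=\tfrac12(\alpha_i,\alpha_i),\qquad a_{ij}=(\alpha_i,\alpha_j)/\ell_i,\qquad q_i=q^{\ell_i},\qquad v=q^d=q_n^2,
\]
and let $\theta_i=d$ for $i<n$, and $\theta_n=1$. For $r\in\Z$ define
\begin{equation}\label{eq:u}
\begin{aligned}
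u_{i,j,r}&=\begin{cases}
d\,\big(q^{r(\alpha_i,\alpha_j)/d}-q^{-r(\alpha_i,\alpha_j)/d}\big),& d\mid r,\\
0,& d\nmid r,
\end{cases}\qquad (i,j)\ne(n,n),\\
u_{n,n,r}&=\begin{cases}
v^{2r}-v^{-2r}-v^r+v^{-r},&\text{case I},\\
(-v)^r-(-v)^{-r},&\text{cases II, III}.
\end{cases}
\end{aligned}
\end{equation}
We write $[x]$ for the parity of $x$, and $[x,y]_a=xy-(-1)^{[x][y]}a\,yx$, with $[x,y]=[x,y]_1$. Gaussian binomials are formed from the numbers $(z^k-z^{-k})/(z-z^{-1})$. The symbol $\sym$ denotes the sum over all permutations of the indices $r_1,r_2,\dots$ in an expression.

\subsection{The Drinfeld realisation}
As in \cite[Section 3]{XZ2}, we take $\Uq(\g)$ in its Drinfeld realisation.

\begin{defi}\label{def:U}
The superalgebra $\Uq(\g)$ has generators $\gamma^{\pm1/2}$, $\gamma_i^{\pm1/2}$, $\ef_{i,r}$ ($r\in\theta_i\Z$) and $\kappa_{i,r}$ ($0\ne r\in\theta_i\Z$). The $\ef_{n,r}$ are odd and the rest are even. There are two groups of relations.

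\smallskip
\noindent(1) The elements $\gamma^{\pm1/2}$ are central and mutually inverse. The $\gamma_i^{\pm1/2}$ are mutually inverse and commute with all $\gamma_j^{1/2}$ and $\kappa_{j,r}$. Furthermore,
\begin{align}
\gamma_i^{1/2}\ef_{j,r}\gamma_i^{-1/2}&=q_i^{\pm a_{ij}/2}\ef_{j,r},\label{eq:kx}\\
[\kappa_{i,r},\kappa_{j,s}]&=\delta_{r+s,0}\frac{u_{i,j,r}(\gamma^r-\gamma^{-r})}{r(q_i-q_i^{-1})(q_j-q_j^{-1})},\label{eq:hh}\\
[\kappa_{i,r},\ef_{j,s}]&=\pm\frac{u_{i,j,r}\gamma^{\mp|r|/2}}{r(q_i-q_i^{-1})}\ef_{j,r+s},\label{eq:hx}\\
[\xi^+_{i,r},\xi^-_{j,s}]&=\delta_{ij}\frac{\gamma^{(r-s)/2}\hh^+_{i,r+s}-\gamma^{(s-r)/2}\hh^-_{i,r+s}}{q_i-q_i^{-1}}.\label{eq:xx}
\end{align}
The right side of \eqref{eq:hx} is read as $0$ when $u_{i,j,r}=0$, and the $\hh^\pm_{i,r}$ are defined by
\[
\psi_i^\pm(z)=\sum_r\hh^\pm_{i,r}z^{-r}
=\gamma_i^{\pm1}\exp\Big(\pm(q_i-q_i^{-1})\sum_{r>0}\kappa_{i,\pm r}z^{\mp r}\Big).
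\]

\noindent(2) \emph{Serre relations.}

(A) Except for $i=j=n$ in case I, with $\theta=\max(\theta_i,\theta_j)$ and $a=q^{(\alpha_i,\alpha_j)}$,
\[
[\ef_{i,r\pm\theta},\ef_{j,s}]_a+[\ef_{j,s\pm\theta},\ef_{i,r}]_a=0.
\]

(B) For $n\ne i\ne j$, with $N=1-a_{ij}$,
\[
\sym\sum_{p=0}^N(-1)^p\begin{bmatrix}N\\p\end{bmatrix}_{q_i}
\ef_{i,r_1}\cdots\ef_{i,r_p}\,\ef_{j,s}\,\ef_{i,r_{p+1}}\cdots\ef_{i,r_N}=0.
\]

(C) In case II,
\[
\sym\sum_{p=0}^3\begin{bmatrix}3\\p\end{bmatrix}_{\sqrt{-1}q_n}
\ef_{n,r_1}\cdots\ef_{n,r_p}\,\ef_{n-1,s}\,\ef_{n,r_{p+1}}\cdots\ef_{n,r_3}=0.
\]

(D) In case I,
\begin{align}
&\sym\,[[\ef_{n,r_1\pm1},\ef_{n,r_2}]_v,\ef_{n,r_3}]_{v^2}=0,\tag{D1}\\
&\sym\big([\ef_{n,r_1\pm2},\ef_{n,r_2}]_v-v^2[\ef_{n,r_1\pm1},\ef_{n,r_2\pm1}]_{v^{-3}}\big)=0,\tag{D2}\\
&\sym\big(v\,[[\ef_{n,r_1\pm1},\ef_{n,r_2}]_v,\ef_{n-1,s}]_{v^{-2}}\tag{D3}\\
&\hspace{20mm}+(v+v^{-1})[[\ef_{n-1,s},\ef_{n,r_1\pm1}]_v,\ef_{n,r_2}]\big)=0.\notag
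\end{align}

(E) In case III,
\[
\sym\,[[\ef_{n-1,s},\ef_{n,r_1\pm1}]_v,\ef_{n,r_2}]=0.
\]
Relations involving the index $n-1$ are absent when $n=1$.
\end{defi}

\begin{rem}\label{rem:relations}
This is the presentation of \cite[Proposition 2.2]{XZ2}, with (A) imposed in the full range given in \cite{XZ1}, and with three misprints removed. In \cite{XZ2} the sign $\pm$ in front of \eqref{eq:hx} is missing; the subscript $v^{-2}$ in (D3) appears as $v^2$; and (C) is also stated for the pairs $(n,j)$ with $j<n-1$, where it would make generators anticommute that commute by (B). The vertex operators violate all three printed forms; see Remark \ref{rem:operators}.
\end{rem}

\subsection{Locally finite modules}
Let $\tU$ be the superalgebra with the same generators and the relations (1) alone. It is $\Q$-graded, where $\ef_{i,r}$ has weight $\pm\alpha_i$ and the other generators have weight $0$. Let $\U_i$ be the subalgebra generated by $\ef_{i,0}$ and $\gamma_i^{\pm1}$. Call a $\tU$-module \emph{locally finite} if, for each $i$, it is a sum of finite dimensional $\U_i$-submodules.

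\begin{theo}\label{th:serre}
The Serre relations {\rm(A)--(E)} hold on every locally finite $\tU$-module.
\end{theo}

The proof is given in Section \ref{sec:proof-serre}, after two lemmas. Fix a locally finite module $M$, and write $x\equiv y$ if $x,y\in\tU$ act in the same way on $M$. Fix also $i$, and put
\[
e=\xi^+_{i,0},\qquad f=\xi^-_{i,0},\qquad k=\gamma_i,\qquad \tau=(-1)^{[e]}q_i^2.
\]
For $x\in\tU$ of weight $\beta$, let $m(x)=(\alpha_i,\beta)/\ell_i\in\Z$ and $\chi(x)=(-1)^{[e][x]}q_i^{m(x)}$. Then $\chi$ is multiplicative and $\chi(e)=\tau$. Also $\chi(x)^2=\tau^{m(x)}$, because $m(x)$ is even when $i=n$. Define raising and lowering operators on $\tU$ by
\[
Rx=xe-\chi(x)\,ex,\qquad Lx=(q_i-q_i^{-1})[x,f]\,k^{-1}.
\]
The Leibniz rule for the supercommutator and \eqref{eq:xx} give
\begin{equation}\label{eq:leibniz}
L(xy)=x\,Ly+\chi(y)(Lx)\,y,\qquad Le=1-k^{-2}.
\end{equation}
In particular,
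\[
L(xe)=x(1-k^{-2})+\tau(Lx)e,\qquad \chi(x)L(ex)=\chi(x)\,e\,Lx+x(\chi(x)^2-k^{-2}).
\]
Subtracting, and using $\chi(Lx)=\chi(x)/\tau$, we obtain
\begin{equation}\label{eq:LR}
LRx=\tau\,RLx+(1-\tau^{m(x)})\,x.
\end{equation}

\begin{lem}\label{lem:rank-one}
Suppose that $Lx\equiv0$, and let $m=m(x)$. If $m>0$, then $x\equiv0$. If $m\le0$, then $R^{1-m}x\equiv0$.
\end{lem}
\begin{proof}
Since $m(Rx)=m+2$, induction on $N\ge1$ using \eqref{eq:LR} gives
\[
LR^Nx\equiv\frac{(1-\tau^N)(1-\tau^{m+N-1})}{1-\tau}\,R^{N-1}x.
\]
The scalar is nonzero for $N>N_0:=\max(0,1-m)$. Let $M'\subset M$ be a finite dimensional $\U_i$-submodule. As $kek^{-1}=q_i^2e$, the element $e$ is nilpotent on every such submodule, so a power of $e$ kills both $M'$ and $xM'$. Now $R^Nx$ is a linear combination of the $e^pxe^{N-p}$, hence kills $M'$ for large $N$. If an element $y$ kills $M'$, so does $Ly$. By descending induction, $R^{N_0}x$ kills $M'$.
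\end{proof}

For $0\ne r\in\theta_i\Z$ let $h_r=(q_i-q_i^{-1})\gamma^{|r|/2}\kappa_{i,r}$, so that
\begin{equation}\label{eq:h}
[h_r,\xi^+_{j,s}]=r^{-1}u_{i,j,r}\,\xi^+_{j,r+s}.
\end{equation}
Write the left side of a Serre relation with upper signs as $S(r_1,\dots,r_N;s)$. Here $r_1,\dots,r_N$ are the free indices of the factors $\xi^+_i$, and $s$ is that of the single factor $\xi^+_j$ with $j\ne i$, if there is one. In every case $S$ is symmetric in $r_1,\dots,r_N$. For (A) we have $N=1$ if $i\ne j$, and $N=2$ if $i=j$.

\begin{lem}\label{lem:modes}
If $S(r_0,\dots,r_0;s)\equiv0$ for one $r_0$ and all $s$, then $S\equiv0$ for all values of the indices.
\end{lem}
\begin{proof}
Put $S(z_1^{r_1}\cdots z_N^{r_N};s)=S(r_1,\dots,r_N;s)$ and extend linearly. Let $A$ be the algebra of symmetric Laurent polynomials in $z_1^{\theta_i},\dots,z_N^{\theta_i}$, and let $J$ be the space of $P\in A$ with $S(P;s)\equiv0$ for all $s$. By symmetry it suffices to prove that $J=A$. With $p_r=z_1^r+\dots+z_N^r$, equation \eqref{eq:h} gives
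\[
r\,[h_r,S(P;s)]=u_{i,i,r}\,S(p_rP;s)+u_{i,j,r}\,S(P;s+r).
\]
The last term is omitted if there is no factor $\xi_j^+$ or if $u_{i,j,r}=0$. Since $u_{i,i,r}\ne0$, we get $p_rJ\subset J$ for all $0\ne r\in\theta_i\Z$. These power sums generate $A$, so $J$ is an ideal. It contains the unit $(z_1\cdots z_N)^{r_0}$.
\end{proof}

\subsection{Proof of Theorem \ref{th:serre}}\label{sec:proof-serre}
The relations (1) are preserved by the automorphism
\begin{gather*}
\xi^+_{i,r}\mapsto\xi^-_{i,-r},\qquad \xi^-_{i,r}\mapsto(-1)^{\delta_{in}}\xi^+_{i,-r},\qquad \kappa_{i,r}\mapsto-\kappa_{i,-r},\\
\gamma_i^{1/2}\mapsto\gamma_i^{-1/2},\qquad \gamma^{1/2}\mapsto\gamma^{-1/2}.
\end{gather*}
It preserves each $\U_i$, and carries the Serre relations with upper signs to those with lower signs. So we need only treat the upper signs. By Lemma \ref{lem:modes} we may take $r_1=\dots=r_N=r_0$. We choose $r_0=0$, except in (D2).

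Put $\theta=\theta_i$, $x=\xi^+_{i,\theta}$, $h=h_\theta$ and $b=u_{i,i,\theta}/\theta$. For $j\ne i$ put $y=\xi^+_{j,s}$, and $y'=\xi^+_{j,s+\theta}$ when this is defined. By \eqref{eq:xx} and \eqref{eq:h},
\[
Lx=h,\qquad Ly=Ly'=0,\qquad Rh=bx.
\]
Hence $LRx=(\tau b+1-\tau^2)x$ by \eqref{eq:LR}. Now \eqref{eq:u} gives $b=\tau-\tau^{-1}$, except for $i=n$ in case I, where $\tau=-v$ and $b=(v^2+v^{-1})(1-v^{-1})$. Therefore
\begin{equation}\label{eq:LRx}
LRx=\begin{cases}(v^{-1}-v^3)\,x,& i=n\text{ in case I},\\ 0,&\text{otherwise}.\end{cases}
\end{equation}
In each step below we compute with \eqref{eq:leibniz} and \eqref{eq:LR}, and conclude by Lemma \ref{lem:rank-one}.

\subsubsection*{Relation {\rm(A)}}
For $i=j$ the claim is $Rx\equiv0$. This holds because $LRx=0$ and $m(Rx)=4$.

For $i\ne j$ we may assume $i<n$ by symmetry. The claim is
\begin{equation}\label{eq:A}
[x,y]_a+Ry'\equiv0,\qquad a=q^{(\alpha_i,\alpha_j)}=\chi(y).
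\end{equation}
We have $L[x,y]_a=a[h,y]=(a^2-1)y'$ and $LRy'=(1-a^2)y'$. So $L$ kills the left side of \eqref{eq:A}, for which $m=2+a_{ij}>0$.

\subsubsection*{Relations {\rm(B)} and {\rm(C)}}
Since $Ly=0$ and $m(y)=a_{ij}$, we have $R^Ny\equiv0$ for $N=1-a_{ij}$. If $\mathsf l$ and $\mathsf r$ denote left and right multiplication by $e$, then
\[
R^Ny=\prod_{p=0}^{N-1}\big(\mathsf r-q_i^{1-N}\tau^p\,\mathsf l\big)\,y .
\]
The factors are $\mathsf r-q_i^{2p+1-N}\mathsf l$ in (B), and $\mathsf r+(\sqrt{-1}q_n)^{2p-2}\mathsf l$ in (C). The Gaussian binomial formula turns these products into the required sums.

\subsubsection*{Relation {\rm(E)}}
From now on $i=n$ and $j=n-1$, so $\tau=-v$ and $\chi(y)=v^{-1}$. Put $Y=[y,x]_v$. Then $m(Y)=0$ and $LY=-[h,y]$. In case III this vanishes, as $u_{n,n-1,1}=0$. Hence $RY\equiv0$, which is (E).

\subsubsection*{Relations {\rm(D)}}
Relation (D1) says that $R^2x\equiv0$. Here $m=6$, and by \eqref{eq:LRx}
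\[
LR^2x=\big(-v(v^{-1}-v^3)+1-v^4\big)Rx=0.
\]

Relation (D3) says that $Z=v[Rx,y]_{v^{-2}}+(v+v^{-1})RY\equiv0$, where $m(Z)=2$. In case I we have $LY=(v-v^{-1})y'$, so $LRY=(1-v^2)Ry'$. Together with \eqref{eq:LRx} this gives
\[
LZ=(v^{-1}-v^3)\big([x,y]_{v^{-1}}+Ry'\big).
\]
The right side is $\equiv0$ by (A), which has been proved.

For (D2) take $r_0=-1$ and put $\bar x=\xi^+_{n,-1}$. The claim is $[x,\bar x]_v\equiv(v^2+v^{-1})e^2$, and both sides have $m=4$. By \eqref{eq:xx}, $L\bar x=h_{-1}k^{-2}$. Thus
\begin{align*}
L[x,\bar x]_v&=\tau[h_1,\bar x]-[h_{-1},x]k^{-2}=b\,e(\tau-k^{-2}),\\
L(e^2)&=(1-v^{-1})\,e(\tau-k^{-2}).
\end{align*}
Since $b=(v^2+v^{-1})(1-v^{-1})$, the difference of the two sides is killed by $L$. This completes the proof of Theorem \ref{th:serre}. \qed

\section{Vertex operator representations}\label{sec:vertex}

For $a\in\frac14\Z$ put $\wp^a=\exp(\pi\sqrt{-1}\,a/d)\,q^a$. Thus $\wp=-q$ in cases I and II, $\wp=\sqrt{-1}q$ in case III, and always $\wp^d=-v$. Write $\{a\}_i=(\wp^a-\wp^{-a})/(q_i-q_i^{-1})$.

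\subsection{The Fock space}
Let $S(\eta^-)$ be the polynomial algebra in the $\kappa_{i,-r}$ with $0<r\in\theta_i\Z$. For such $r$, let $H_i(-r)$ be multiplication by $\kappa_{i,-r}$, and let $H_i(r)$ be the derivation with
\[
H_i(r)\,\kappa_{j,-s}=\delta_{r,s}\frac{u_{i,j,r}(\wp^r-\wp^{-r})}{r(q_i-q_i^{-1})(q_j-q_j^{-1})}.
\]

Let $\lambda_n=\frac12(\epsilon_1+\dots+\epsilon_n)$. Put $\mu=\lambda_n$ in case I, and $\mu=0$ otherwise. The group algebra $\F[\Q]$ has the basis $e^\beta$, $\beta=\sum_i\beta_i\epsilon_i\in\Q$. On it we use the multiplications by $e^\alpha$ and the operators
\[
z^\alpha e^\beta=z^{(\alpha,\beta-\mu)}e^\beta,\qquad \Phi_ie^\beta=(-1)^{\beta_i}e^\beta,\qquad \Phi_{n+1}=1,\qquad \sigma_i=\Phi_i\Phi_{i+1}.
\]
The eigenvalue of $\sigma_i\wp^{\alpha_i}$ on $e^\beta$ is $q^{(\alpha_i,\beta)}\wp^{-(\alpha_i,\mu)}$. We define $(\sigma_i\wp^{\alpha_i})^{1/2}$ by halving both exponents.

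In case II we also need the exterior algebra $\Lambda=\Lambda_0\oplus\Lambda_1$, split by parity, on generators $\ka(-r)$ with $0<r\in\Z+\frac12$. Let $K(-r)$ be left multiplication by $\ka(-r)$, let $K(r)=(\wp^r+\wp^{-r})\,\partial/\partial\ka(-r)$, and put $K(z)=\sum_{r\in\Z+1/2}K(r)z^{-r}$. With $|\beta|=\sum_i\beta_i \bmod 2$, the Fock space is
\[
V=S(\eta^-)\otimes W,\qquad
W=\begin{cases}\F[\Q],&\text{cases I, III},\\ \bigoplus_{\beta\in\Q}e^\beta\otimes\Lambda_{|\beta|},&\text{case II}.\end{cases}
\]
It is $\Z_2$-graded by $|\beta|$. Operators on different tensor factors commute.

\subsection{The vacuum representations}
Put $K_i(z)=K(z)$ if $i=n$ in case II, and $K_i(z)=1$ otherwise. With sums over $0<r\in\theta_i\Z$, define
\begin{align*}
E_i^\pm(z)&=\exp\Big(\pm\sum_r\frac{\wp^{\mp r/2}}{\{r\}_i}H_i(-r)z^r\Big),&
T_i^+(z)&=e^{\alpha_i}\Phi_i\,z^{\alpha_i+\ell_i}K_i(z),\\
F_i^\pm(z)&=\exp\Big(\mp\sum_r\frac{\wp^{\mp r/2}}{\{r\}_i}H_i(r)z^{-r}\Big),&
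T_i^-(z)&=e^{-\alpha_i}\Phi_{i+1}z^{-\alpha_i+\ell_i}K_i(z).
\end{align*}
Every exponent of $z$ in these series lies in $\theta_i\Z$. So we obtain operators $X_i^\pm(r)$ on $V$ from
\[
X_i^\pm(z)=E_i^\pm(z)F_i^\pm(z)T_i^\pm(z)=\sum_{r\in\theta_i\Z}X_i^\pm(r)z^{-r}.
\]

\begin{theo}[Xu and Zhang]\label{th:main}
For every $\g$ in \eqref{eq:g}, the assignment
\begin{equation}\label{eq:action}
\begin{gathered}
\gamma^{1/2}\mapsto\wp^{1/2},\qquad \gamma_i^{1/2}\mapsto(\sigma_i\wp^{\alpha_i})^{1/2},\qquad \kappa_{i,r}\mapsto H_i(r),\\
\xi^+_{i,r}\mapsto X_i^+(r),\qquad \xi^-_{i,r}\mapsto\varrho_iX_i^-(r),\qquad\text{where }\varrho_i=-\{\ell_i\}_i,
\end{gathered}
\end{equation}
makes $V$ an irreducible $\Uq(\g)$-module.
\end{theo}

\begin{proof}
The relations (1) up to and including \eqref{eq:hh} hold by construction. Commuting $H_i(r)$ through the exponentials gives
\[
[H_i(r),X_j^\pm(z)]=\pm\frac{u_{i,j,r}\wp^{\mp|r|/2}}{r(q_i-q_i^{-1})}\,z^rX_j^\pm(z),
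\]
which is \eqref{eq:hx}. It remains to prove \eqref{eq:xx}, the Serre relations, and irreducibility.

\smallskip
\noindent\emph{Step 1. Relation \eqref{eq:xx}.}
Put $t=w/z$ and $\cN_{ij}=E_i^+(z)E_j^-(w)F_i^+(z)F_j^-(w)$. The rule $\exp A\exp B=\exp[A,B]\exp B\exp A$, for scalar $[A,B]$, gives
\begin{equation}\label{eq:ope}
\begin{aligned}
X_i^+(z)X_j^-(w)&=C_{ij}(t)\,\cN_{ij}\,T_i^+(z)T_j^-(w),\\
X_j^-(w)X_i^+(z)&=C_{ij}(t^{-1})\,\cN_{ij}\,T_j^-(w)T_i^+(z),
\end{aligned}
\end{equation}
where
\[
C_{ij}(t)=\exp\sum_{r>0}\frac{u_{i,j,r}}{\wp^r-\wp^{-r}}\,\frac{t^r}{r}.
\]
Moving $\Phi_i$ past $e^{-\alpha_j}$ produces the sign $-1$ exactly when $i\in\{j,j+1\}$. The same is true of moving $\Phi_{j+1}$ past $e^{\alpha_i}$, except that the sign is $+1$ when $i=j=n$.

Let $i\ne j$. Then $T_i^+(z)T_j^-(w)=t^{(\alpha_i,\alpha_j)}T_j^-(w)T_i^+(z)$. By \eqref{eq:u}, $C_{ij}(t)$ equals $1+t^d$ if $|i-j|=1$, and $1$ otherwise. Hence $t^{(\alpha_i,\alpha_j)}C_{ij}(t)=C_{ij}(t^{-1})$, and the two products in \eqref{eq:ope} are equal.

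Let $i=j$, and put $\theta=\theta_i$ and $B(t)=t^{\ell_i}C_{ii}(t)$. Now \eqref{eq:ope} gives
\begin{gather*}
[X_i^+(z),X_i^-(w)]=-D\,\cN_{ii}\,\sigma_it^{-\alpha_i},\\
D=B(t)K_i(z)K_i(w)-B(t^{-1})K_i(w)K_i(z).
\end{gather*}
Consider the power series
\[
\Gamma(t)=\frac{t^\theta}{(1-\wp^\theta t^\theta)(1-\wp^{-\theta}t^\theta)}
=\sum_{0<r\in\theta\Z}\frac{\wp^r-\wp^{-r}}{\wp^\theta-\wp^{-\theta}}\,t^r .
\]
We claim that $D=c(t)\big(\Gamma(t)-\Gamma(t^{-1})\big)$, with $c(t)$ as in the following table. Its second column is read off from \eqref{eq:u} for $r\in\theta\Z$, and the third follows by exponentiating.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|c|c|c}
 & u_{i,i,r}/(\wp^r-\wp^{-r}) & B(t) & c(t)\\ \hline
i<n,\text{ or III} & \theta(\wp^r+\wp^{-r}) & \Gamma(t) & 1\\
i=n,\text{ I} & \wp^r+\wp^{-r}-(-1)^r & (t^{1/2}+t^{-1/2})\Gamma(t) & t^{1/2}+t^{-1/2}\\
i=n,\text{ II} & 1 & t^{1/2}/(1-t) & \wp^{1/2}+\wp^{-1/2}
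\end{array}
\]
The claim is evident in the first two rows. In the third, write
\[
K(z)K(w)={:}K(z)K(w){:}+G(t),\qquad G(t)=\sum_{0<r\in\Z+1/2}(\wp^r+\wp^{-r})t^r .
\]
The normal ordered product is antisymmetric, so it contributes
\[
\big(B(t)+B(t^{-1})\big)\,{:}K(z)K(w){:}=\sum_{r\in\Z+1/2}t^r\,{:}K(z)K(w){:}
\]
to $D$. The coefficients of this series are the sums $\sum_{r+s=p}{:}K(r)K(s){:}$, which vanish by antisymmetry. Summing the geometric series gives $B(t)G(t)=(\wp^{1/2}+\wp^{-1/2})\Gamma(t)$, and the claim follows.

With $\delta(t)=\sum_{r\in\Z}t^r$, we have in all three rows
\[
\Gamma(t)-\Gamma(t^{-1})=\frac{\delta(\wp^\theta t^\theta)-\delta(\wp^{-\theta}t^\theta)}{\wp^\theta-\wp^{-\theta}},\qquad
c(\wp^{\pm1})=\frac{\wp^\theta-\wp^{-\theta}}{\wp^{\ell_i}-\wp^{-\ell_i}}.
\]
Applied to a vector, $c(t)\cN_{ii}\sigma_it^{-\alpha_i}$ is a series in integral powers of $z^\theta$ and $w^\theta$, with exponents bounded below. So we may set $t=\wp^{\mp1}$ in it when it multiplies $\delta(\wp^{\pm\theta}t^\theta)$. At $t=\wp^{-1}$ the two factors $E$ in $\cN_{ii}$ cancel, and at $t=\wp$ the two factors $F$ cancel. The remaining factors give
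\[
\cN_{ii}\sigma_it^{-\alpha_i}\big|_{t=\wp^{\mp1}}=\psi_i^\pm(z\wp^{\mp1/2}),
\]
where $\psi_i^\pm$ acts through \eqref{eq:action}. Therefore
\begin{equation}\label{eq:XX}
\varrho_i[X_i^+(z),X_i^-(w)]
=\frac{\delta(\wp^\theta t^\theta)\,\psi_i^+(z\wp^{-1/2})-\delta(\wp^{-\theta}t^\theta)\,\psi_i^-(z\wp^{1/2})}{q_i-q_i^{-1}}.
\end{equation}
The coefficient of $z^{-r}w^{-s}$ is \eqref{eq:xx}. Thus $V$ is a $\tU$-module.

\smallskip
\noindent\emph{Step 2. The Serre relations.}
Grade $V$ by
\begin{equation}\label{eq:deg}
\deg\kappa_{i,-r}=\deg\ka(-r)=r,\qquad \deg e^\beta=\tfrac12(\beta-\mu,\beta-\mu).
\end{equation}
The form is positive definite, so the homogeneous components are finite dimensional. Since $\deg e^{\beta\pm\alpha_i}-\deg e^\beta=\pm(\alpha_i,\beta-\mu)+\ell_i$, the operator $X_i^\pm(r)$ has degree $-r$. Hence each $\U_i$ preserves each component, and Theorem \ref{th:serre} shows that $V$ is a $\Uq(\g)$-module.

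\smallskip
\noindent\emph{Step 3. Irreducibility.}
For $r>0$ the matrix $(u_{i,j,r})$, indexed by the $i,j$ for which $\theta_i$ and $\theta_j$ divide $r$, is invertible. Indeed, its off-diagonal entries have degree at most $r$ in $q$, whereas $u_{i,i,r}$ has degree $2r$ for $i<n$ and at least $r$ for $i=n$. So the diagonal term of the determinant has larger degree than any other term. It follows that the $H_i(r)$ with $r>0$ span all the partial derivatives of $S(\eta^-)$.

Let $V'\ne0$ be a submodule. It is stable under these derivatives and under multiplication by $S(\eta^-)$, so $V'=S(\eta^-)\otimes W'$ for a subspace $0\ne W'\subset W$. For $\omega\in W'$, the component of $X_i^\pm(z)(1\otimes\omega)$ in $1\otimes W$ is $1\otimes T_i^\pm(z)\omega$. Hence $W'$ is stable under the coefficients of $T_i^\pm(z)$. It is also $\Q$-graded, because the eigenvalues of the $\gamma_i$ separate the $e^\beta$. In cases I and III it therefore contains one $e^\beta$, and then all of them.

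In case II write $W'=\bigoplus_\beta e^\beta\otimes\Lambda^\beta$. Then $\Lambda^\beta\subset\Lambda^{\beta\pm\alpha_i}$ for $i<n$, and $K(r)\Lambda^\beta\subset\Lambda^{\beta\pm\alpha_n}$ for all $r$. No nonzero vector is killed by all the $K(r)$. So every $\Lambda^\beta$ is nonzero, and it is stable under all $K(r)K(s)$. A nonzero element of $\Lambda_{|\beta|}$ is sent to a nonzero scalar by a suitable product of derivatives, and then to any prescribed monomial of $\Lambda_{|\beta|}$ by multiplications. The total number of operators used is even. Hence $\Lambda^\beta=\Lambda_{|\beta|}$, and $V'=V$.
\end{proof}

\begin{rem}\label{rem:operators}
Our shift by $\mu$ accounts for the scalar $\varpi_n=\wp^{-1/2}$ of \cite[Theorem 3.1]{XZ2}, and for the half-integral powers used there in case I. Those powers should read $z^{-r\pm1/2}$ for $X_n^\pm$, as in \cite[Section 2]{XZ2}. Otherwise \eqref{eq:action} differs from the printed formulae only as follows.
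\begin{itemize}
\item In case II the fermion occurs only for $i=n$, as it must if $W$ is to be preserved.
\item In case III the operator $\sigma_i$ acts by $(-1)^{(\alpha_i,\beta)/2}$. The printed sign $(-1)^{(\alpha_i,\beta)}$ is identically $1$ and violates \eqref{eq:kx}.
\item We omit a sign from $T_n^-$ in case II, and a factor $2^{-1}$ from $\varrho_i$ ($i<n$) in case III. These constants are forced by \eqref{eq:XX}.
\end{itemize}

The changes in Remark \ref{rem:relations} are forced too. The sign in \eqref{eq:hx} was computed above. For $j<n$ the map $X_j^+(z)\colon V\to V((z))$ is injective. The printed (C) for $j<n-1$, combined with (B), would thus give $X_n^+(z)=0$. The printed (D3), combined with ours, would give $yRx\equiv0$ for all $s$, in the notation of Section \ref{sec:proof-serre}. Then $Rx\equiv0$, so $x\equiv0$ by \eqref{eq:LRx}. Both conclusions contradict \eqref{eq:XX}.
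\end{rem}

\begin{rem}\label{rem:hw}
The grading \eqref{eq:deg} also shows that $V$ is an integrable highest weight module. The vector $1\otimes e^{2\mu}$ has the least possible degree, and $\deg e^{2\mu+\alpha_i}>\deg e^{2\mu}$. So it is killed by the $\xi^+_{i,0}$ and by all generators with positive mode index. An operator of nonzero weight and fixed degree is locally nilpotent, since $\deg e^\beta$ grows quadratically in $\beta$. The Chevalley generators, as expressed in \cite{XZ1}, are such operators.
\end{rem}

\subsection{The other level $1$ representations}\label{sec:other}
The same proof makes \eqref{eq:action} an irreducible representation on three further Fock spaces. They are those of \cite[Section 3.3]{XZ2}, where the names of the series II and III are interchanged.

\subsubsection{The case of $\Uq(\osp(2|2n)^{(2)})$}
Take $\mu=\lambda_n$. Nothing in the proof changes.

\subsubsection{The case of $\Uq(\Sl(1|2n)^{(2)})$}
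For the first module, keep $\mu=0$ and interchange $\Lambda_0$ and $\Lambda_1$ in $W$. The proof is again unchanged, and the highest weight vector is $1\otimes e^{\epsilon_1}\otimes1$.

For the second, take $\mu=\lambda_n$ and index the fermions by $r\in\Z$, with $K(0)$ the parity operator of $\Lambda$. Put $W=\F[\Q]\otimes\Lambda$. In Step 1 we now have ${:}K(0)K(0){:}=0$ and $G(t)=1+\sum_{r\ge1}(\wp^r+\wp^{-r})t^r$. Hence $B(t)G(t)=(t^{1/2}+t^{-1/2})\Gamma(t)$, and $c(t)$ is as in case I. In Step 3 the products $K(r)K(s)$ act irreducibly on the whole of $\Lambda$, since a factor $K(0)$ can be inserted to make the number of operators even.

\begin{rem}
In cases I and II one can make $\gamma$ act by $q$ (cf.\ \cite[Remark 3.4]{XZ2}). It suffices to twist any of these modules by the automorphism
\[
\gamma^{1/2}\mapsto-\sqrt{-1}\,\gamma^{1/2},\qquad \kappa_{i,r}\mapsto(\sqrt{-1})^{|r|}\kappa_{i,r},\qquad \xi^-_{i,r}\mapsto(-1)^r\xi^-_{i,r},
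\]
which fixes $\gamma_i^{1/2}$ and $\xi^+_{i,r}$.
\end{rem}

\end{document}
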